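\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Full Aging and Permanent Subaging in a Cooled Spin Glass Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Measurements of the thermoremanent magnetization (TRM) of spin glasses have suggested that the exponent $\mu$ in $t/t_w^\mu$ scaling is set by the cooling time $t_c$. The explanations offered so far treat this as a transient that disappears at long waiting times $t_w$. In this letter we solve a low temperature spin glass chain, with kinetic constraints and detailed balance, in which the cooling fixes the asymptotic exponent itself. We prove that the TRM shows exact full aging for all $t_c$ up to a sharp threshold. Above the threshold it subages as $t_w\to\infty$ at fixed $t_c$, with an exponent that falls continuously from 1 to a plateau. The exponent and both scaling functions are obtained explicitly for every monotone cooling protocol.
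\end{abstract}

\maketitle

Aging has been a central subject of spin glass research since the early 1980s~\cite{Lund83,Cham84}. In a thermoremanent magnetization (TRM) experiment, a sample is cooled in a weak field to a measuring temperature $T_m$ and left there for a waiting time $t_w$. The field is then removed and the magnetization is followed over a time $t$. The older the sample, the slower the decay. If $t_w$ is the only available time scale, the decay should be a function of $t/t_w$, as it is in the trap model~\cite{Bou92}. This is called full aging. Most data collapse instead on the scale $t_w^\mu$ with $\mu\approx0.9$, which is called subaging~\cite{Stu78,Ocio85}.

Rodriguez, Kenning and Orbach~\cite{RKO} found in CuMn that $\mu$ rose from 0.88 to 0.999 as the effective cooling time was cut from 406~s to 19~s. They concluded that subaging is produced by the cooling. Parker et al.~\cite{Par06} found no trend toward $\mu=1$ in three other spin glasses. They attributed much of the earlier variation to small errors in the origin of $t_w$, and left the cause of subaging open.

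Theory has offered two kinds of explanation. In the first, subaging is apparent. Cooling gives the sample an initial age, or an initial state whose influence fades with $t_w$~\cite{Zot03,BB02}. Finite size and the long time form of the decay can imitate subaging in a similar way~\cite{Chr25,SK10}. In the second, subaging is intrinsic and $\mu$ is a property of the model. This has been proved for a persistence probability in trap models~\cite{RMB00,BC05} and argued for the spherical $p$-spin model~\cite{AL06}. Numerical solutions of mixed $p$-spin models do show a lasting memory of the initial temperature in the energy and the overlap~\cite{Fol20,Lang25}. We know of no model, however, in which a finite cooling time has been shown to change the asymptotic value of $\mu$.

In this letter we give such a model and solve it. Fast cooling leads to exact full aging. Slow cooling leads to true subaging, with an exponent that remembers the cooling however large $t_w/t_c$ becomes. The two are separated by a sharp transition. These are theorems about a model, and we report no measurements or simulations.

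Because apparent exponents are at issue, we define $\mu$ by a limit. Suppose that, as $t_w\to\infty$, the decays converge to a nonconstant function of $t/\tau(t_w)$. We then set
\begin{equation}
\mu=\lim_{t_w\to\infty}\frac{\ln\tau(t_w)}{\ln t_w}.
\end{equation}
For $\mu<1$ the decay takes place at $t\ll t_w$, where Struik's scaling variable~\cite{Stu78,Ocio85} reduces to $t/t_w^\mu$.

Our system is an infinite Ising chain with independent nearest neighbor bonds $\pm J$ of equal probability. Each site also carries a cluster of $n$ units. The sizes are independent, with probabilities $(1-r)r^{n-1}$ for $n\ge1$, where $2^{-1/2}<r<1$. A cluster is either open or locked, and the dynamics at temperature $T$ has three rules.

(a) In an open cluster, each unit has one ground state and two excited states of energy $\Delta>0$. It is redrawn from its Boltzmann distribution at rate 1.

(b) The locked state has energy $E>0$ and entropy $n\ln2$. It is entered at rate $e^{-E/T}$ when all $n$ units are in their ground state. It returns to that configuration at rate $2^{-n}$.

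(c) A spin receives heat bath updates at rate 1 while its cluster is open, and none while it is locked.

The coupling between spins and clusters is purely kinetic, as in facilitated models of glasses~\cite{FA84}. The rules therefore obey detailed balance at every temperature, and the clusters evolve independently of the spins and of each other. At $T=0$ every cluster reaches its unique ground state in a finite time, whatever its history.

The experiment starts at time $s=-t_c$ from equilibrium at infinite temperature. A cooling protocol is any nonincreasing function $T(s)$ that is positive for $s<0$ and zero for $s\ge0$. The bath is held at $\max\{T(s),T_m\}$, and a uniform field $h$ acts on the spins until $s=t_w$. We write $M(t,t_w)$ for the disorder averaged magnetization per spin at time $t'=t_w+t$, to first order in $h$ and in units of $h/T_m$. The chain orders only at zero temperature, so the unending aging is that of $M_0=\lim_{T_m\to0}M$.

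The protocol enters the exponent through one number. Let $p_{eq}(T)=1/(1+2e^{-\Delta/T})$. The probability $p(s)$ that a freely evolving unit is in its ground state obeys $\dot p=p_{eq}(T(s))-p$ with $p(-t_c)=1/3$. At the end of the cooling it equals
\begin{equation}
p_c=\frac13+\int_0^{t_c}e^{-v}\Big[p_{eq}(T(-v))-\frac13\Big]dv .
\label{pc}
\end{equation}
Let $\rho(s)$ be the fraction of locked sites at time $s\ge0$ when $T_m=0$. We prove the following three statements.

(i) If $rp_c\le2^{-1/2}$, then $M_0(t,t_w)-F_1(t/t_w)\to0$ as $t_w\to\infty$, uniformly in $t\ge0$, where
\begin{equation}
F_1(z)=\frac{\sqrt2}{\pi}\arctan\frac1{\sqrt z}.
\label{F1}
\end{equation}

(ii) If $rp_c>2^{-1/2}$, then $M_0(t,t_w)-F_2(t/\tau)\to0$ as $t_w\to\infty$, uniformly in $t\ge0$, where
\begin{equation}
F_2(z)=\frac2{\pi^2}\sum_{k\ge1}\frac1{k^2}\int_0^\infty v\,e^{-v-\pi^2k^2z/(2v^2)}\,dv .
\label{F2}
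\end{equation}
The time scale is $\tau=\rho(t_w)^{-2}=t_w^{\mu+o(1)}$, with $\mu=-2\log_2(rp_c)$.

(iii) At positive measuring temperature,
\begin{equation}
|M-M_0|\le b(T_m)+C(1+t')^3e^{-B/T_m},
\label{window}
\end{equation}
where $B=\min\{4J,E,\Delta\}$ and $b(T_m)\to0$ as $T_m\to0$.

Here and below, $C$ denotes constants that depend only on the model and the protocol. By (iii), both scaling laws hold at small $T_m>0$ for large $t_w$ and $t'\le e^{B/(4T_m)}$. Statements (i) and (ii) combine into
\begin{equation}
\mu=\min\{1,\,-2\log_2(rp_c)\}.
\label{mu}
\end{equation}

To see the transition, stretch a fixed profile, $T(s)=\theta(|s|/t_c)$ with $\theta(0^+)=0$. Equation~(\ref{pc}) becomes $p_c=1/3+\int_0^\infty e^{-v}f(v/t_c)\,dv$. Here $f$ is nonincreasing, starts at $2/3$ and vanishes beyond 1. Hence $p_c$ rises strictly and continuously from $1/3$ to 1 as $t_c$ goes from 0 to $\infty$. There is thus a unique threshold $0<t_c^*<\infty$. Full aging is exact for $t_c\le t_c^*$. Beyond it, $\mu$ decreases strictly and continuously toward the plateau $-2\log_2r$, which can have any value in $(0,1)$.

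For example, the protocol with $p_{eq}(T(s))=1-2|s|/(3t_c)$ gives $1-p_c=2(1-e^{-t_c})/(3t_c)$. With $r=2^{-0.44}$ the plateau is 0.88. The threshold is $t_c^*\approx16$, and $\mu\approx0.90$ at $t_c=100$. These numbers illustrate Eq.~(\ref{mu}) and are not a fit.

The function $F_1$ is the known TRM of the chain without locks after an instantaneous quench~\cite{GL00,LZ00}. The new results are the transition, the exponent (\ref{mu}) and the subaging law (\ref{F2}). Their origin is simple. A lock that lasts until $t_w$ needs $n\approx\log_2t_w$ units, and all of them must have been ordered at once while the bath was still warm. The weight $(rp_c)^n$ of this event is a power of $t_w$, so a finite change in $p_c$ changes an exponent. Locked spins of opposite orientation confine a domain wall, which crosses the space between them in a time $\rho^{-2}$. When that time is shorter than $t_w$, it controls the decay. Rare clusters are a familiar source of slow relaxation~\cite{RSP85}. Here their large deviations carry the memory of the cooling.

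We begin the proofs with an exact expression for the TRM, following the standard treatment of the Glauber chain~\cite{Gla63,GL00}. Write the bonds as $J\eta_x\eta_{x+1}$, with independent random signs $\eta_x$. Absorbing these signs into the spins $\sigma_x$ gives a ferromagnet in the field $h\eta_x$. Fix the histories of all clusters, let $\beta$ be the inverse bath temperature, and put $\gamma=\tanh2\beta J$. To first order in $h$, the mean spin $m_x$ is constant while $x$ is locked and otherwise obeys
\begin{equation}
\dot m_x=-m_x+\frac\gamma2(m_{x-1}+m_{x+1})+\beta h\eta_xD_x .
\label{lin}
\end{equation}
Here $D_x=1-\gamma^2P(\sigma_{x-1}=\sigma_{x+1})$, evaluated in zero field.

In zero field an update copies a randomly chosen neighbor with probability $\gamma$, and otherwise draws a fresh random sign. Tracing a spin backward in time therefore gives a random walker~\cite{Lig85}. It attempts steps at rate 1 and cannot move from a locked site. At an open site an attempt kills it with probability $1-\gamma$. Walkers that meet move together, and walkers that never meet read independent signs.

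Let $K_x(t',s)$ be the probability that the walker started at $x$ at time $t'$ is alive and back at $x$ at time $s$, with $x$ open. Let $Q_x(s)$ be the probability that the walkers started at $x\pm1$ at time $s$ never meet. Then $P(\sigma_{x-1}\ne\sigma_{x+1})=Q_x/2$. The physical magnetization is $\eta_0m_0$, so the average over the $\eta_x$ keeps only the source at the origin in Eq.~(\ref{lin}). This gives
\begin{equation}
M=\int_{-t_c}^{t_w}T_m\beta(s)\,\langle K_0(t',s)D_0(s)\rangle\,ds ,
\label{M}
\end{equation}
where the brackets average over cluster sizes and histories.

Statement (iii) follows from this formula. Since $0\le K_0D_0\le1$, the times $s<0$ contribute at most $b(T_m)=\int_{-t_c}^0T_m\beta(s)\,ds$. This tends to zero by dominated convergence. For $s>0$, couple the dynamics to that with $T_m=0$. The rates differ by at most $Ce^{-B/T_m}$ per unit, lock or walker, and $1-\gamma^2\le Ce^{-B/T_m}$. The integrand involves three walkers. Each makes a Poisson number of attempts, with mean at most $t'+t_c$, whatever the cluster histories. They therefore probe $O(1+t')$ clusters of finite mean size for a time $O(1+t')$. The coupling fails with probability at most $C(1+t')^2e^{-B/T_m}$. Integration over $s$ proves Eq.~(\ref{window}), with
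\begin{equation}
M_0=\frac12\int_0^{t_w}\langle K_0(t',s)Q_0(s)\rangle\,ds
\label{M0}
\end{equation}
evaluated at $T_m=0$.

From now on $T_m=0$. For $s>0$ no walker is killed and no new lock forms. A walker thus follows the path it would take without locks, which we call its free path, until it finds itself on a locked site. It is then stuck there all the way back to $s=0$.

We next find the density of locks. If $P_n$ is the probability that a cluster of size $n$ is locked at $s=0$, then
\begin{equation}
\rho(s)=\sum_{n\ge1}(1-r)r^{n-1}P_n\,e^{-s/2^n}.
\label{rho}
\end{equation}
At $s=-t_c$ the cluster is locked with probability $2^n/(2^n+3^n)$. Otherwise its units evolve independently until it first locks. Let $Y\le t_c$ be the integral of $e^{-E/T(s)}$ over the cooling times at which $n$ freely evolving units are all in their ground state. The probability of locking is $\langle1-e^{-Y}\rangle$, which lies between $e^{-t_c}\langle Y\rangle$ and $\langle Y\rangle$. A lock survives the rest of the cooling with probability at least $e^{-t_c}$. Up to factors bounded above and below uniformly in $n$, we therefore have
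\begin{equation}
\begin{split}
P_n&\asymp(2/3)^n+p_c^nA_n,\\
A_n&=\int_{-t_c}^0e^{-E/T(s)}\,[p(s)/p_c]^n\,ds .
\end{split}
\label{Pn}
\end{equation}
The function $p(s)$ is continuous and nondecreasing, and it increases strictly once $T(s)$ is finite. Hence $A_n\le t_c$. If $p_c>1/3$, then also $A_n\to0$ and $A_n^{1/n}\to1$.

Suppose $rp_c\le2^{-1/2}$. Since $2r/3<2^{-1/2}$, Eq.~(\ref{Pn}) gives $r^nP_n=o(2^{-n/2})$. In the case of equality this uses $A_n\to0$. The sum $\sum_n(s/2^n)^{1/2}e^{-s/2^n}$ is bounded in $s$, and each of its terms tends to zero. It follows that
\begin{equation}
\sqrt s\,\rho(s)\to0\qquad(s\to\infty).
\label{fast}
\end{equation}

Suppose instead $rp_c=2^{-a}$ with $0<a<1/2$. Then $r^nP_n=2^{-an+o(n)}$, and for every $\kappa<1$
\begin{equation}
\rho(s)=s^{-a+o(1)},\qquad
\frac{\rho(s-2s^\kappa)}{\rho(s+s^\kappa)}\to1 .
\label{slow}
\end{equation}
In the first relation, the term $n=\lceil\log_2s\rceil$ gives the lower bound. The upper bound follows because $s^{a'}\sum_n2^{-a'n}e^{-s/2^n}$ is bounded for each $0<a'<a$. In the second relation, the terms of Eq.~(\ref{rho}) with $2^n\le s^{(1+\kappa)/2}$ sum to less than any inverse power of $s$. Each remaining term changes by a factor of at most $\exp[3s^{-(1-\kappa)/2}]$.

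We now show that Eq.~(\ref{fast}) implies full aging. A free walker is at its starting point after a time $v$ with probability $g(v)\sim(2\pi v)^{-1/2}$, and $K_0\le g(t'-s)$. Let $X_v$ be a simple random walk of rate 2 started at zero. By reflection, two free walkers at initial distance $j$ stay apart for a time $v$, and end more than $d$ apart, with probability
\begin{equation}
P(d-j<X_v\le d+j)=\frac{j\,e^{-d^2/4v}+o(1)}{\sqrt{\pi v}} .
\label{refl}
\end{equation}
The last step is the local limit theorem. Write $q_j(v)$ for this probability at $d=0$.

To bound $Q_0$ from above, start walkers at time $s$ from $W$ consecutive sites, and examine them at a time $0<u<s$. Each is either on its free path or on a site locked at time $u$. On average the free paths then occupy $1+(W-1)q_1(s-u)$ sites. They have visited on average at most $W+C(1+\sqrt s)$ sites, and they are independent of the locks. Since walkers cannot cross, the number of occupied sites exceeds by one the number of neighboring pairs that have not met. Dividing by $W\to\infty$ shows that a neighboring pair has not met with probability at most $q_1(s-u)+\rho(u)$. If the walkers from $\pm1$ have not met, at least one of them has not met the walker from 0. Hence
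\begin{equation}
\langle Q_0(s)\rangle\le2q_1(s-u)+2\rho(u).
\label{Qup}
\end{equation}

Taking $u=s/2$ gives $\langle Q_0\rangle\le C/\sqrt s$. For small $\epsilon>0$, the ranges $s<\epsilon t_w$ and $s>(1-\epsilon)t_w$ therefore contribute $O(\sqrt\epsilon)$ to Eq.~(\ref{M0}). The whole integral is $O(\sqrt\epsilon)$ when $t>t_w/\epsilon$. In the remaining range we take $u=\epsilon s$. Equations~(\ref{fast}) and (\ref{Qup}) then give
\begin{equation}
\langle K_0Q_0\rangle\le\frac{2g(t'-s)}{\sqrt{\pi s}}\,[1+O(\epsilon)+o(1)] .
\label{up}
\end{equation}

For the matching lower bound, fix a large $\Lambda$ and consider the box $|x|\le\Lambda\sqrt{t'}$. By Eq.~(\ref{fast}), with probability tending to one no site of the box is locked at time $u$, or at any later time. Assume this event. By reflection and the unimodality of the walk, a free path leaves the box and is back at the origin at time $s$ with probability at most $C/(\Lambda\sqrt{t'})$. Thus $K_0\ge g(t'-s)[1-C/\Lambda]$.

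Now apply Eq.~(\ref{refl}) to the pair from $\pm1$, with $v=s-u$ and $d=\lfloor\epsilon^{1/3}\sqrt s\rfloor$. We must discard the pairs that stay apart but leave the box. For these, either the difference or the sum of the two positions exceeds $\Lambda\sqrt{t'}$ in magnitude. The difference does so before vanishing with probability at most $2/(\Lambda\sqrt{t'})$. Given the path of the difference, the sum is a simple random walk with the same jump times. There are at most $4s$ jumps, except with exponentially small probability. By Kolmogorov's inequality, the sum then exceeds $\Lambda\sqrt{t'}$ with conditional probability at most $4/\Lambda^2$. The discarded probability is therefore at most $C/(\Lambda\sqrt s)$.

The remaining pairs are more than $d$ apart at time $u$. Whatever the locks do, each walker is a martingale with jump rate at most 1, and killing only prevents meetings. They therefore meet at an earlier time with probability at most $C(u+t_c)/d^2=O(\epsilon^{1/3})$. Altogether,
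\begin{equation}
\begin{split}
\langle K_0Q_0\rangle\ge\frac{2g(t'-s)}{\sqrt{\pi s}}
\big[&1-O(\epsilon^{1/3})\\&-O(1/\Lambda)-o(1)\big].
\end{split}
\label{low}
\end{equation}
Let $t_w\to\infty$, and then $\Lambda\to\infty$ and $\epsilon\to0$. Equations~(\ref{up}) and (\ref{low}) give, uniformly in $t$,
\begin{equation}
M_0=\int_0^{t_w}\frac{ds}{\pi\sqrt{2s(t'-s)}}+o(1).
\end{equation}
The integral is $F_1(t/t_w)$, which proves (i).

We turn to slow cooling, where Eq.~(\ref{slow}) holds. Put $\ell=1/\rho(t_w)$ and $\delta=t_w^\kappa$, with $2a<\kappa<1$. Call a site a pin if it is still locked at $t_w+\delta$. Call it a weak pin if it unlocks between $t_w-2\delta$ and $t_w+\delta$. By Eq.~(\ref{slow}), pins have density $\rho_+=[1+o(1)]/\ell$ and weak pins have density $o(1/\ell)$.

The pins cut the chain into segments, to each of which we assign its left end. The segment containing the origin has length $N$ with probability $N\rho_+^2(1-\rho_+)^{N-1}$. Thus $N/\ell$ has the limiting density $ve^{-v}$. The number $\nu$ of weak pins in this segment satisfies $\langle\nu\rangle\to0$. By translation invariance, Eq.~(\ref{M0}) can be written as
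\begin{equation}
M_0=\Big\langle\frac1{2N}\sum_x\int_0^{t_w}K_x(t',s)Q_x(s)\,ds\Big\rangle ,
\label{seg}
\end{equation}
where $x$ runs over the segment. The pin itself contributes zero.

Let $G(v;x,y)$ be the propagator of a free walker absorbed at the two ends. Its normalized modes have squared amplitudes at most $2/N$, and their decay rates are
\begin{equation}
\lambda_k=1-\cos\frac{\pi k}N\ge\frac{2k^2}{N^2},\qquad 1\le k<N .
\label{modes}
\end{equation}
The ratio $\delta/\ell^2$ grows as a power of $t_w$, and $N/\ell$ has an exponential tail. The average of $e^{-2\delta/N^2}$, times any fixed powers of $N$ and $t_w$, therefore tends to zero. We call such terms negligible.

If $t>\delta$ or $s<t_w-\delta$, a path counted by $K_x$ must spend a time $\delta$ in the segment without touching a pin. Then $K_x\le e^{-\lambda_1\delta}$, which is negligible. We may therefore assume $t\le\delta$ and $s\ge t_w-\delta$. In this range $K_x\le G(t'-s;x,x)$, with equality when $\nu=0$.

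Start walkers at time $s$ from every site of the segment and from its right end. A free path avoids both ends for a time $\delta$ with probability at most $\sqrt N e^{-\lambda_1\delta}$. Apart from negligible terms, all the walkers are therefore stuck by time $t_w-2\delta$, on the two pins or the $\nu$ weak pins. At most $\nu+1$ neighboring pairs have not met, so $\sum_xQ_x\le2(\nu+1)$. By Eq.~(\ref{modes}), the quantity averaged in Eq.~(\ref{seg}) is then at most
\begin{equation}
\frac{\nu+1}N\cdot\frac2N\sum_k\frac1{\lambda_k}\le\frac{\pi^2}6(\nu+1).
\end{equation}
Segments with $\nu\ge1$ thus contribute at most $4\langle\nu\rangle+o(1)$, which tends to zero.

When $\nu=0$, the probability of ending on the right pin is linear in the starting point. Since the walkers from $x\pm1$ cannot cross, they end on different pins with probability $2/N$. They stay there back to $s=0$. To meet during the cooling they need $N$ steps in total, which has probability at most $2t_c/N$. Apart from negligible terms, $Q_x=(2/N)[1+O(1/N)]$.

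We insert this in Eq.~(\ref{seg}) and use $\sum_xG(v;x,x)=\sum_ke^{-\lambda_kv}$. Since $\langle1/N\rangle\to0$, we obtain, uniformly in $t$,
\begin{equation}
M_0=\Big\langle\frac1{N^2}\sum_{k=1}^{N-1}\frac{e^{-\lambda_kt}}{\lambda_k}\Big\rangle+o(1).
\label{final}
\end{equation}
The sum is bounded by Eq.~(\ref{modes}), so dropping the condition $\nu=0$ has cost only $o(1)$. For $t>\delta$ both sides tend to zero.

Now set $t=z\ell^2$. Since $N^2\lambda_k\to\pi^2k^2/2$ and $N^2\lambda_k\ge2k^2$, dominated convergence shows that the average in Eq.~(\ref{final}) tends to $F_2(z)$. The average is monotone in $z$, and $F_2$ is continuous and vanishes at infinity, so the convergence is uniform. Finally $\tau=\ell^2=t_w^{2a+o(1)}$. This proves (ii).

Neither an initial age nor the subtraction of a stationary term~\cite{Vin97} can restore full aging above the threshold. To see this, take $t\to\infty$ and $t_w=t^c$. By (ii), $M_0\to0$ for $1<c<1/\mu$, while $M_0\to F_2(0)=1/3$ for $c>1/\mu$. Both cases have the same $t$, and in both $t/(t_w+t_0)\to0$ for any initial age $t_0$. A function of $t$ plus a continuous function of $t/(t_w+t_0)$ cannot distinguish them.

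The transition also changes the shape of the decay. The amplitude drops from $F_1(0)=1/\sqrt2$ to $1/3$. The relaxation rate $-dF_1/d\ln z$ peaks exactly at $t=t_w$, and $F_1$ has a power law tail. In contrast, the saddle point of Eq.~(\ref{F2}) gives $\ln F_2\sim-\frac32(\pi^2z)^{1/3}$. This is the familiar tail for diffusion among random traps in one dimension~\cite{BV74}. Walks among traps that decay in time were studied by den Hollander and Shuler~\cite{dHS92}, and that problem is the closest relative of our backward walk. If the cluster sizes are bounded, $\rho$ decays exponentially and the proof of (i) gives full aging for every protocol. Rare large clusters are thus necessary for the permanent memory.

The model has clear limits. It is one dimensional and unfrustrated, its clusters were chosen to be solvable, and at fixed $T_m>0$ it eventually equilibrates. We have not shown that CuMn follows this mechanism, and our result does not decide between the readings of the data in Refs.~\cite{RKO,Par06}. It does show that the two reported behaviors can belong to a single curve $\mu(t_c)$. Near the threshold $\mu$ varies with $t_c$ and reaches 1, while on the plateau it barely responds to the cooling. Subaging that survives at $t_w\gg t_c$ and is insensitive to moderate changes in the protocol may therefore still be caused by the cooling. The two kinds of cooling effect can be told apart in principle. An initial age gives an apparent $1-\mu=t_0/(t_w+t_0)$, which vanishes as short waiting times are discarded, whereas the exponent (\ref{mu}) remains.

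In summary, we have solved the low temperature TRM of a kinetically constrained spin glass chain for every monotone cooling protocol. Up to a finite threshold in the cooling time, the decays converge to an exact function of $t/t_w$. Beyond it they converge to a different function of $t/t_w^{\mu+o(1)}$, with $\mu=-2\log_2(rp_c)<1$. A cooling stage of finite duration can therefore decide between full aging and subaging, and fix the value of $\mu$, at arbitrarily long waiting times.

\begin{thebibliography}{99}

\bibitem{Lund83} L.~Lundgren, P.~Svedlindh, P.~Nordblad, and O.~Beckman, Phys. Rev. Lett. \textbf{51}, 911 (1983).

\bibitem{Cham84} R.~V.~Chamberlin, Phys. Rev. B \textbf{30}, 5393 (1984).

\bibitem{Bou92} J.-P.~Bouchaud, J. Phys. I (France) \textbf{2}, 1705 (1992).

\bibitem{Stu78} L.~C.~E.~Struik, \emph{Physical Aging in Amorphous Polymers and Other Materials} (Elsevier, 1978).

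\bibitem{Ocio85} M.~Ocio, M.~Alba, and J.~Hammann, J. Phys. Lett. (France) \textbf{46}, L1101 (1985).

\bibitem{RKO} G.~F.~Rodriguez, G.~G.~Kenning, and R.~Orbach, Phys. Rev. Lett. \textbf{91}, 037203 (2003); cond-mat/0212259.

\bibitem{Par06} D.~Parker, F.~Ladieu, J.~Hammann, and E.~Vincent, Phys. Rev. B \textbf{74}, 184432 (2006); cond-mat/0610183.

\bibitem{Zot03} V.~S.~Zotev et al., cond-mat/0202269.

\bibitem{BB02} L.~Berthier and J.-P.~Bouchaud, Phys. Rev. B \textbf{66}, 054404 (2002).

\bibitem{Chr25} H.~Christiansen, S.~Majumder, W.~Janke, and M.~Henkel, arXiv:2501.04843.

\bibitem{SK10} P.~Sibani and G.~G.~Kenning, Phys. Rev. E \textbf{81}, 011108 (2010).

\bibitem{RMB00} B.~Rinn, P.~Maass, and J.-P.~Bouchaud, Phys. Rev. Lett. \textbf{84}, 5403 (2000).

\bibitem{BC05} G.~Ben~Arous and J.~\v{C}ern\'y, Ann. Appl. Probab. \textbf{15}, 1161 (2005).

\bibitem{AL06} A.~Andreanov and A.~Lef\`evre, Europhys. Lett. \textbf{76}, 919 (2006).

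\bibitem{Fol20} G.~Folena, S.~Franz, and F.~Ricci-Tersenghi, Phys. Rev. X \textbf{10}, 031045 (2020).

\bibitem{Lang25} J.~Lang, S.~Sachdev, and S.~Diehl, arXiv:2504.06849.

\bibitem{FA84} G.~H.~Fredrickson and H.~C.~Andersen, Phys. Rev. Lett. \textbf{53}, 1244 (1984).

\bibitem{GL00} C.~Godr\`eche and J.~M.~Luck, J. Phys. A \textbf{33}, 1151 (2000).

\bibitem{LZ00} E.~Lippiello and M.~Zannetti, Phys. Rev. E \textbf{61}, 3369 (2000).

\bibitem{RSP85} M.~Randeria, J.~P.~Sethna, and R.~G.~Palmer, Phys. Rev. Lett. \textbf{54}, 1321 (1985).

\bibitem{Gla63} R.~J.~Glauber, J. Math. Phys. \textbf{4}, 294 (1963).

\bibitem{Lig85} T.~M.~Liggett, \emph{Interacting Particle Systems} (Springer, 1985).

\bibitem{Vin97} E.~Vincent, J.~Hammann, M.~Ocio, J.-P.~Bouchaud, and L.~F.~Cugliandolo, cond-mat/9607224.

\bibitem{BV74} B.~Ya.~Balagurov and V.~G.~Vaks, Sov. Phys. JETP \textbf{38}, 968 (1974).

\bibitem{dHS92} F.~den~Hollander and K.~E.~Shuler, J. Stat. Phys. \textbf{67}, 13 (1992).

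\end{thebibliography}

\end{document}
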